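# Short Proofs of the Random Graph Limit Theorems for Treatment Effects under Network Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wager proved two central limit theorems for Bernoulli experiments in which units interfere along a graph drawn from a graphon. One concerns the standard estimators of the direct effect. The other, which is harder, concerns their PC balancing estimator of the indirect effect. In this paper, we give short, self-contained proofs of both. A single summation by parts shows that the interference term of each estimator is close to a trace, which the Efron–Stein inequality controls. For the indirect effect, a matrix identity replaces the analysis of individual eigenvectors, and conditioning on the treatments turns the leading error into a sum of independent variables. The argument also covers sparser graphs than the original: the indirect effect theorem holds when the average degree grows like $n^{\kappa}$ for any $0<\kappa<1$, where previously $\kappa>1/2$ was required. Centering at the population effect requires $\kappa>1/3$, and this threshold is sharp.

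## 1 Introduction

When experimental units interact through a network, the outcome of one unit can depend on the treatments of many others. Familiar estimators often remain consistent in this situation (Sävje, Aronow and Hudgens, 2021). Their distributions are harder to describe, because in a graph with large degrees most pairs of outcomes may depend on a common treatment.

Li and Wager (2022) addressed this difficulty by drawing the network from a graphon. Their Theorem 4 gives a $\sqrt n$-rate central limit theorem for the direct effect. Their Theorem 6 gives a central limit theorem for the indirect effect, estimated by balancing the principal components of the adjacency matrix. Both proofs expand the outcomes in Taylor series and bound the resulting terms separately. The second also needs a spectral bound for random graphs, a perturbation analysis of linear forms in the sample eigenvectors, and Stein's method for locally dependent sums.

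Later work has mostly extended these results. Park and Wager (2026) transfer the direct effect theorem to deterministic graph sequences, using the original theorem as an input. Park and Yang (2026) study the same estimators under an additional market-wide source of interference. Lu, Li and Liu (2024) obtain design-based limit theorems for related eigenvector adjustments from a central limit theorem for homogeneous sums, but they assume outcomes that are linear in the treatments. We are not aware of a shorter proof of either original theorem in its full generality.

In this paper, we prove both theorems from first principles. No result of the papers above is used. The classical facts that we need are stated in Appendix A.1.

### 1.1 The Graphon Model

There are $n$ units, with independent treatments $W_i\sim\text{Bernoulli}(\pi)$ for a fixed $0<\pi<1$. The network has a symmetric adjacency matrix $E$ with zero diagonal. Unit $i$ has $N_i=\sum_jE_{ij}$ neighbors, of which $M_i=\sum_jE_{ij}W_j$ are treated. We set $X_i=M_i/N_i$, with $0/0=0$.

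**Assumption 1** (Random Graph). The pairs $(U_i,f_i)$ of types and response functions are i.i.d., with $U_i$ uniform on $[0,1]$. Given these pairs, the edges $E_{ij}$, $i<j$, are independent Bernoulli variables with means $p_{ij}=G_n(U_i,U_j)$. Here $G_n=\min\{1,\rho_nG\}$, the function $G\ge0$ is symmetric and measurable, and $0<\rho_n\le1$. Either $\rho_n=1$ and $G\le1$, or $\rho_n\to0$. The treatments are independent of all these variables.

**Assumption 2** (Smooth Anonymous Interference). The outcomes are $Y_i=f_i(W_i,X_i)$. The functions $f_i(w,x)$ and their first three derivatives in $x$ are bounded in absolute value by a constant $B$.

**Assumption 3** (Degrees). There is a constant $c>0$ with $\int_0^1\min\{1,G(u,t)\}\,dt\ge c$ for all $u$. In addition, $\mathbb E[G(U_1,U_2)^2]<\infty$ and $\liminf\log\rho_n/\log n>-1$.

These are the hypotheses of Theorem 4 of Li and Wager (2022). Let $\mathcal G$ be the $\sigma$-field generated by $E$ and the pairs $(U_i,f_i)$. Write $\mathbb E_W$ for expectation given $\mathcal G$. For a function $H$ of the treatments, let
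$$D_jH=H|_{W_j=1}-H|_{W_j=0}.$$
The direct and indirect effects are
$$\bar\tau_{\rm DIR}=\frac1n\sum_i\mathbb E_W[D_iY_i],\qquad \bar\tau_{\rm IND}=\frac1n\sum_i\sum_{j\ne i}\mathbb E_W[D_jY_i].$$
Their population versions $\tau_{\rm DIR}$ and $\tau_{\rm IND}$ are the limits of their expectations.

Our first result collects the facts we need about degrees and estimands. We write $d=n\rho_n$, $N_*=\min_iN_i$, $g(u)=\int_0^1G(u,t)\,dt$ and $g_n(u)=\int_0^1G_n(u,t)\,dt$, and we set
$$\alpha_i=f_i(1,\pi)-f_i(0,\pi),\qquad b_i=\pi f_i(1,\pi)+(1-\pi)f_i(0,\pi),\qquad c_i=\pi f_i'(1,\pi)+(1-\pi)f_i'(0,\pi).$$
Proofs that do not follow their statements are in Appendix A.

**Proposition 1.** *Under Assumptions 1–3,*
$$\max_i\left|\frac{N_i}{(n-1)g_n(U_i)}-1\right|=o_p(1),\qquad \frac1{N_*}=O_p\Big(\frac1d\Big),\qquad \sum_iN_i^2=O_p(nd^2).\tag{1}$$
*Moreover, $\tau_{\rm DIR}=\mathbb E[\alpha_1]$, $\tau_{\rm IND}=\mathbb E[c_1]$, and*
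$$\bar\tau_{\rm DIR}=\frac1n\sum_i\alpha_i+O_p\Big(\frac1d\Big),\qquad \bar\tau_{\rm IND}=\frac1n\sum_ic_i+O_p\Big(\frac1d\Big).\tag{2}$$

### 1.2 Overview of Main Contributions

Both the Horvitz–Thompson and the PC balancing estimator are multiples of a bilinear form $\sum_{i,j}(W_i-\pi)A_{ij}Y_j$, where $A$ depends only on the graph. In Section 2, we show that the interference part of any such form equals a trace, up to an error controlled by the operator norm of $A$. Taking $A=I$ leads to the direct effect theorem.

In Section 3, we take $A$ to be the adjacency matrix with its leading eigencomponents removed. The trace is then essentially $\sum_{i\ne j}D_jY_i$, whose mean is $n\bar\tau_{\rm IND}$ by definition, so no Taylor expansion of the estimator is needed. Two further observations finish the proof. First, the eigenvector adjustment can be handled by matrix algebra as soon as the edge noise has operator norm $o_p(d)$. Second, the leading error is linear in the edges, and the edges are independent once we condition on everything else.

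The tools themselves are not new.

- Lemma 2 is a form of the standard bound on the discrete divergence operator (Privault, 2008). Its Gaussian counterpart goes back to Stein (1981); see Bellec and Zhang (2021). Li and Wager already note that Stein's identity explains the unbiasedness of their unadjusted estimator.
- The Efron–Stein inequality has been used in other interference models, for example by Bhattacharya and Sen (2024).
- Our norm bound is the usual count of closed walks (Füredi and Komlós, 1981), and the identity in Lemma 9 is in the spirit of the residual bounds of Davis and Kahan (1970).
- Separating edge noise from vertex noise is standard for graphon statistics (Bickel, Chen and Levina, 2011).

The model, the estimators, the limiting variances and the decomposition (8) of the baseline outcomes are due to Li and Wager.

### 1.3 Notation

We set $Z_i=W_i-\pi$ and $v=\pi(1-\pi)$. Primes denote derivatives in $x$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Constants $C$ do not depend on $n$.

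By (1), we may work on the $\mathcal G$-measurable event $N_*\ge1$, where
$$X_i-\pi=\frac1{N_i}\sum_jE_{ij}Z_j,\qquad \mathbb E_W[(X_i-\pi)^2]=\frac v{N_i}.$$
We use without comment that $\mathbb E_W|H_n|=O_p(t_n)$ implies $H_n=O_p(t_n)$, and likewise for $o_p$. In particular, $Z^\top x=O_p(\|x\|)$ for any $\mathcal G$-measurable vector $x$.

## 2 Estimating the Direct Effect

We begin with the Horvitz–Thompson and Hájek estimators,
$$\hat\tau^{\rm HT}_{\rm DIR}=\frac1n\sum_i\Big(\frac{W_i}\pi-\frac{1-W_i}{1-\pi}\Big)Y_i=\frac{Z^\top Y}{nv},\qquad \hat\tau^{\rm HAJ}_{\rm DIR}=\hat m_1-\hat m_0,$$
where $\hat m_w$ is the mean outcome among units with $W_i=w$.

### 2.1 A Trace Formula

The following inequality underlies both theorems. For a vector $F$ of functions of $W$, let $DF$ be the matrix with $(j,k)$ entry $D_kF_j$.

**Lemma 2.** *For any $F:\{0,1\}^n\to\mathbb R^n$,*
$$\mathbb E_W\big[(Z^\top F-v\operatorname{tr}DF)^2\big]\le\mathbb E_W\|F\|^2+v\,\mathbb E_W\|DF\|_F^2 .$$

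*Proof.* For a scalar function $H$, let $P_jH=(1-\pi)H|_{W_j=1}+\pi H|_{W_j=0}$. Checking the two values of $W_j$ gives
$$Z_jH=vD_jH+Z_jP_jH.\tag{3}$$
Since $P_jH$ does not depend on $W_j$, it follows that $\mathbb E_W[Z_jH]=v\,\mathbb E_W[D_jH]$. Convexity also gives $v\,\mathbb E_W[(P_jH)^2]\le\mathbb E_W[H^2]$, because $v(1-\pi)\le\pi$ and $v\pi\le1-\pi$.

Put $\tilde F_j=P_jF_j$. By (3), $Z^\top F-v\operatorname{tr}DF=\sum_jZ_j\tilde F_j$. For $j\ne k$, summing by parts in $W_j$ and then in $W_k$ yields
$$\mathbb E_W[Z_j\tilde F_jZ_k\tilde F_k]=v\,\mathbb E_W[Z_k\tilde F_jD_j\tilde F_k]=v^2\,\mathbb E_W[(D_k\tilde F_j)(D_j\tilde F_k)].$$
The second moment of $\sum_jZ_j\tilde F_j$ is therefore at most
$$v\sum_j\mathbb E_W[\tilde F_j^2]+v^2\sum_{j\ne k}\mathbb E_W[(D_k\tilde F_j)^2].$$
As $D_k\tilde F_j=P_jD_kF_j$, the convexity bound completes the proof. ∎

We apply this to the part of the outcomes that is due to fluctuations in exposure. Define
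$$s_i=Y_i-f_i(W_i,\pi),\qquad J=Ds,\qquad a_i(x)=f_i(1,x)-f_i(0,x).$$
By Assumption 2, $|s_i|\le B|X_i-\pi|$, and for $j\ne i$,
$$J_{ii}=a_i(X_i)-\alpha_i,\qquad |J_{ii}|\le2B|X_i-\pi|,\qquad J_{ij}=D_jY_i,\qquad |J_{ij}|\le\frac{BE_{ij}}{N_i}.\tag{4}$$

**Proposition 3.** *Under Assumptions 1–3, for any $\mathcal G$-measurable $n\times n$ matrix $A$,*
$$Z^\top As=v\operatorname{tr}(AJ)+O_p\big(\|A\|\sqrt{n/d}\big).$$

*Proof.* Apply Lemma 2 to $F=As$, for which $DF=AJ$. By (4), the second moment of the error given $\mathcal G$ is at most
$$\|A\|^2\,\mathbb E_W\big[\|s\|^2+\|J\|_F^2\big]\le C\|A\|^2\sum_i\frac1{N_i},$$
and $\sum_i1/N_i=O_p(n/d)$ by (1). ∎

### 2.2 A Central Limit Theorem

With $A=I$, the error in Proposition 3 is $o_p(\sqrt n)$, and the trace is a sum of smooth functions of the $X_i$. Linearizing this sum gives Theorem 4 of Li and Wager (2022). For $j\ne i$, let
$$R_i=\frac{f_i(1,\pi)}\pi+\frac{f_i(0,\pi)}{1-\pi},\qquad Q_i=\mathbb E\left[\frac{G(U_i,U_j)\,a_j'(\pi)}{g(U_j)}\,\Big|\,U_i\right].$$

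**Theorem 4.** *Under Assumptions 1–3,*
$$\sqrt n\,(\hat\tau^{\rm HT}_{\rm DIR}-\bar\tau_{\rm DIR})\Rightarrow\mathcal N\big(0,\;v\,\mathbb E[(R_1+Q_1)^2]\big),$$
$$\sqrt n\,(\hat\tau^{\rm HAJ}_{\rm DIR}-\bar\tau_{\rm DIR})\Rightarrow\mathcal N\big(0,\;v\,\{\operatorname{Var}[R_1+Q_1]+(\mathbb E[Q_1])^2\}\big).$$
*If also $\sqrt n\rho_n\to\infty$, both limits hold with $\tau_{\rm DIR}$ in place of $\bar\tau_{\rm DIR}$, and with $\operatorname{Var}[\alpha_1]$ added to the variances.*

## 3 Estimating the Indirect Effect

We now turn to the indirect effect, for which we need a sparse graph with low-rank structure.

**Assumption 4** (Low Rank). We have $\limsup\log\rho_n/\log n<0$, and
$$G(u,t)=\sum_{k=1}^r\lambda_k\psi_k(u)\psi_k(t),$$
where the $\lambda_k$ are nonzero, the $\psi_k$ are orthonormal in $L^2[0,1]$, and every moment of each $\psi_k(U_1)$ is finite.

Li and Wager impose a Bernstein condition on the $\psi_k(U_1)$, which implies our moment condition. They also require $\liminf\log\rho_n/\log n>-1/2$, which we do not. (Their orthogonality condition is printed with two different types $U_i$ and $U_j$. We read it as orthogonality in $L^2$, which is how their proof uses it.)

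### 3.1 The PC Balancing Estimator

Let $\hat\lambda_1,\dots,\hat\lambda_n$ be the eigenvalues of $E$ in decreasing order of absolute value, with orthonormal eigenvectors $\hat u_k$ chosen as functions of $E$. The estimator is
$$\hat\tau^{\rm PC}_{\rm IND}=\frac1n\sum_i\gamma_iY_i,\qquad \gamma_i=\frac{M_i}\pi-\frac{N_i-M_i}{1-\pi}+\sum_{k=1}^r\hat\beta_k\hat u_{ki},$$
where $\hat\beta$ is chosen so that $\hat u_k^\top\gamma=0$ for $k=1,\dots,r$. We first write it in matrix form, using
$$K=\sum_{k=1}^r\hat\lambda_k\hat u_k\hat u_k^\top,\qquad L=E-K.$$

**Proposition 5.** *We have $\hat\tau^{\rm PC}_{\rm IND}=Z^\top LY/(nv)$.*

*Proof.* The unadjusted weights are $(M_i-\pi N_i)/v=(EZ)_i/v$. Balancing projects this vector onto the orthogonal complement of $\hat u_1,\dots,\hat u_r$. Hence $\gamma=LZ/v$, and $L$ is symmetric. ∎

To state the main result, set $\mu_k=\mathbb E[b_1\psi_k(U_1)]$ and $\eta_i=b_i-\sum_k\mu_k\psi_k(U_i)$. Then $\mathbb E[\eta_1\psi_k(U_1)]=0$ for all $k$. Define
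$$\sigma_{\rm IND}^2=\mathbb E\big[G(U_1,U_2)(\alpha_1^2+\alpha_1\alpha_2)\big]+\mathbb E\big[g(U_1)\eta_1^2\big]/v.$$

**Theorem 6.** *Under Assumptions 1–4,*
$$\frac{\hat\tau^{\rm PC}_{\rm IND}-\bar\tau_{\rm IND}}{\sqrt{\rho_n}}\Rightarrow\mathcal N(0,\sigma_{\rm IND}^2).\tag{5}$$
*If also $n^2\rho_n^3\to\infty$, the same holds with $\tau_{\rm IND}$ in place of $\bar\tau_{\rm IND}$.*

The condition $\liminf\log\rho_n/\log n>-1/2$ implies $n^2\rho_n^3\to\infty$. Thus this result contains both conclusions of Theorem 6 of Li and Wager (2022).

The total effect is the sum of the direct and indirect effects. By Theorem 4 and (2), the error in estimating the direct effect is $o_p(\sqrt{\rho_n})$ for each centering allowed in Theorem 6. This gives the following.

**Corollary 7.** *Theorem 6 also holds for $\hat\tau^{\rm PC}_{\rm IND}+\hat\tau^{\rm HT}_{\rm DIR}$, centered at $\bar\tau_{\rm IND}+\bar\tau_{\rm DIR}$ and $\tau_{\rm IND}+\tau_{\rm DIR}$ respectively.*

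### 3.2 Proof of Theorem 6

Assumptions 1–4 are in force throughout this section and in the proofs of its statements. We study $Z^\top LY$ on the scale $n\sqrt{\rho_n}=\sqrt{nd}$. Both $d$ and $\sqrt n$ are negligible on this scale.

Let $\Psi$ be the $n\times r$ matrix with entries $\psi_k(U_i)$, and let $\Lambda=\operatorname{diag}(\lambda_k)$. We split the adjacency matrix into a low-rank part and a perturbation:
$$E=S+\Delta,\qquad S=\rho_n\Psi\Lambda\Psi^\top,\qquad \Delta=\Xi+T.\tag{6}$$
Here $\Xi=E-\mathbb E[E\mid U]$ is the edge noise. The matrix $T=\mathbb E[E\mid U]-S$ accounts for the zero diagonal and for the truncation of probabilities at one. Moment computations give all we need to know about the perturbation.

**Lemma 8.** *We have $\|T\|_F=o_p(\sqrt d)$ and $\|\Delta\|=o_p(d)$. Moreover,*
$$\|\Delta\Psi\|+\|\Delta\eta\|=O_p(\sqrt{nd}),\qquad\|\Psi^\top\Delta\eta\|=o_p(n\sqrt d).$$

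The next lemma describes the effect of balancing. To first order, $L$ annihilates the component of $b$ in the span of $\Psi$ and acts on the remainder as $\Delta$ does.

**Lemma 9.** *The norms $\|S\|$, $\|E\|$ and $\|K\|$ are $O_p(d)$, while $\|L\|=o_p(d)$. Moreover,*
$$\|Lb-\Delta\eta\|=o_p(\sqrt{nd}).\tag{7}$$

Now decompose the outcomes as
$$Y_i=f_i(W_i,\pi)+s_i,\qquad f_i(W_i,\pi)=b_i+\alpha_iZ_i=(\Psi\mu)_i+\xi_i,\qquad\xi_i=\eta_i+\alpha_iZ_i.\tag{8}$$
The vector $s$ carries the signal. Since $\|L\|=o_p(d)$, Proposition 3 identifies its contribution.

**Proposition 10.** *We have $Z^\top Ls=nv\,\bar\tau_{\rm IND}+o_p(\sqrt{nd})$.*

The remaining part of $Y$ carries the noise. By Lemma 9, its contribution reduces to an expression that involves no eigenvectors.

**Proposition 11.** *We have $Z^\top L(Y-s)=Z^\top\Xi\,\xi+o_p(\sqrt{nd})$.*

Given the graph, $Z^\top\Xi\,\xi$ is a quadratic polynomial in the treatments. Given the types, response functions and treatments, however, it is a sum of independent variables indexed by pairs of units. We condition in the second way.

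**Proposition 12.** *We have $Z^\top\Xi\,\xi/\sqrt{nd}\Rightarrow\mathcal N(0,v^2\sigma_{\rm IND}^2)$.*

Propositions 5, 10 and 11 give
$$\frac{\hat\tau^{\rm PC}_{\rm IND}-\bar\tau_{\rm IND}}{\sqrt{\rho_n}}=\frac{Z^\top\Xi\,\xi}{v\sqrt{nd}}+o_p(1),$$
so (5) follows from Proposition 12. Finally, (2) gives $\bar\tau_{\rm IND}-\tau_{\rm IND}=O_p(n^{-1/2}+d^{-1})$. This is $o_p(\sqrt{\rho_n})$ when $n^2\rho_n^3\to\infty$, which proves the second claim. ∎

## 4 Discussion

The wider range of sparsity in Theorem 6 has two sources. The spectral argument needs only $\|\Delta\|=o_p(d)$, and the signal is compared directly with $\bar\tau_{\rm IND}$. The one remaining restriction comes from the distance between $\bar\tau_{\rm IND}$ and $\tau_{\rm IND}$.

That restriction cannot be removed. Take $G\equiv1$, $f_i(w,x)=w+x^2/2$ and $\pi\ne1/2$, so that $\tau_{\rm IND}=\pi$ and $\sigma_{\rm IND}^2=2$. Equations (1) and (9) give
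$$\bar\tau_{\rm IND}-\tau_{\rm IND}=\Big(\frac12-\pi\Big)\frac1n\sum_i\frac1{N_i}=\frac{1/2-\pi+o_p(1)}{d}.$$
In view of (5), the limit centered at $\tau_{\rm IND}$ holds in this example if and only if $n^2\rho_n^3\to\infty$.

As in the original work, we have taken the rank $r$ to be fixed and known. Proposition 3 makes no use of low rank, so it may also be useful for adjustments whose rank grows with $n$.

## Appendix A: Proofs

### A.1 Classical results

Besides the law of large numbers and central limit theorem for i.i.d. variables, we use the following facts.

- *Efron–Stein inequality* (Efron and Stein, 1981). For any function $H$ of $W$, $\operatorname{Var}_W[H]\le v\sum_k\mathbb E_W[(D_kH)^2]$.
- *Chernoff bound.* A binomial variable $N$ with mean $m$ satisfies $\mathbb P[|N-m|\ge tm]\le2e^{-t^2m/3}$ for $0<t<1$.
- *Weyl's inequality.* Adding a matrix $\Delta$ changes each ordered singular value by at most $\|\Delta\|$.
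- *Law of large numbers for U-statistics.* If the $V_i$ are i.i.d. and $h$ is symmetric and integrable, then $n^{-2}\sum_{i<j}h(V_i,V_j)\to\frac12\mathbb E[h(V_1,V_2)]$ almost surely.
- *Lindeberg's theorem.* A sum of independent centered variables, bounded by $\epsilon_n\to0$ and with total variance tending to $\sigma^2\ge0$, converges in law to $\mathcal N(0,\sigma^2)$.

### A.2 Proof of Proposition 1

Since $G_n\ge\rho_n\min\{1,G\}$, we have $g_n\ge c\rho_n$. Given $U_i$, the degree $N_i$ is binomial with mean $(n-1)g_n(U_i)$, and $d/\log n\to\infty$ by Assumption 3. The Chernoff bound and a union bound give the first claim in (1), and the second follows from it. The third follows from $\mathbb E[N_1^2]\le d\,\mathbb E[G]+d^2\,\mathbb E[G^2]$.

For the direct effect, $D_iY_i=a_i(X_i)$, and Taylor's theorem gives $|\mathbb E_W[a_i(X_i)]-\alpha_i|\le B/N_i$.

For the indirect effect, if $E_{ij}=1$ then
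$$D_jY_i=\frac1{N_i}\int_0^1f_i'\Big(W_i,\frac{M_i-W_j+t}{N_i}\Big)\,dt.$$
Let $N_iX_i^*$ be the sum of a $\text{Binomial}(N_i-1,\pi)$ variable and a uniform variable on $[0,1]$, independent of each other and of $W_i$. Then
$$\sum_{j\ne i}\mathbb E_W[D_jY_i]=\mathbb E_W[f_i'(W_i,X_i^*)],\qquad\mathbb E_W[X_i^*-\pi]=\frac{1/2-\pi}{N_i},\qquad\mathbb E_W[(X_i^*-\pi)^2]\le\frac1{N_i}.\tag{9}$$
By Taylor's theorem, the first quantity in (9) is within $B/N_i$ of $c_i$. This proves (2).

Both estimands are always bounded by $2B$ in absolute value. Their expectations therefore converge to $\mathbb E[\alpha_1]$ and $\mathbb E[c_1]$ by (2) and bounded convergence. ∎

### A.3 Proof of Theorem 4

**Linearization.** Identity (3) gives $Z_if_i(W_i,\pi)/v=\alpha_i+R_iZ_i$. Together with (4) and Proposition 3 for $A=I$, this shows that
$$n\hat\tau^{\rm HT}_{\rm DIR}=\sum_iR_iZ_i+\sum_ia_i(X_i)+o_p(\sqrt n).$$
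Put $\phi_i=a_i'(\pi)$ and $H=\sum_i\{a_i(X_i)-\phi_i(X_i-\pi)\}$, so that $\mathbb E_W[H]=n\bar\tau_{\rm DIR}$. Since $|a_i'(x)-\phi_i|\le2B|x-\pi|$,
$$|D_kH|\le2B\sum_i\frac{E_{ik}}{N_i}\Big(|X_i-\pi|+\frac1{N_i}\Big).$$
Minkowski's inequality gives $\mathbb E_W[(D_kH)^2]\le CN_k^2/N_*^3$. By Efron–Stein and (1), $\operatorname{Var}_W[H]=O_p(n/d)$. Hence
$$n(\hat\tau^{\rm HT}_{\rm DIR}-\bar\tau_{\rm DIR})=\sum_k(R_k+\hat Q_k)Z_k+o_p(\sqrt n),\qquad\hat Q_k=\sum_i\frac{E_{ik}\phi_i}{N_i}.\tag{10}$$

**Replacing $\hat Q_k$ by $Q_k$.** Define
$$\tilde Q_k=\frac1{n-1}\sum_{i\ne k}\frac{E_{ik}\phi_i}{g_n(U_i)}.$$
By (1), $|\hat Q_k-\tilde Q_k|\le o_p(1)\,N_k/N_*$ uniformly in $k$. Thus $\sum_k(\hat Q_k-\tilde Q_k)^2=o_p(n)$.

Given $U_k$, the summands in $\tilde Q_k$ are i.i.d. with mean $Q_{n,k}=\mathbb E[G_n(U_k,U_i)\phi_i/g_n(U_i)\mid U_k]$. Their unconditional second moment is at most $4B^2\,\mathbb E[1/g_n(U_i)]\le C/\rho_n$. Therefore $\mathbb E[(\tilde Q_k-Q_{n,k})^2]=O(1/d)$.

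Finally, $G_n(u,t)/g_n(t)\to G(u,t)/g(t)$ almost everywhere, and the sequence is dominated by $G/c\in L^2$. So $Q_{n,k}\to Q_k$ in $L^2$. Altogether $\|\hat Q-Q\|=o_p(\sqrt n)$, and we may replace $\hat Q_k$ by $Q_k$ in (10).

**Conclusion.** The variables $(R_k+Q_k)Z_k$ are i.i.d., centered and square integrable, which gives the first limit.

For the Hájek estimator, we have the exact identity
$$\hat\tau^{\rm HAJ}_{\rm DIR}=\hat\tau^{\rm HT}_{\rm DIR}-\Big(\frac{\hat m_1}\pi+\frac{\hat m_0}{1-\pi}\Big)\frac1n\sum_kZ_k.$$
Since $n^{-1}\sum_i|s_i|=o_p(1)$, each $\hat m_w$ converges in probability to $\mathbb E[f_1(w,\pi)]$. The factor in parentheses thus tends to $\mathbb E[R_1]$. The expansion for the Horvitz–Thompson estimator therefore holds with $R_k-\mathbb E[R_1]$ in place of $R_k$, which gives the second limit.

If $\sqrt n\rho_n\to\infty$, then (2) gives $n(\bar\tau_{\rm DIR}-\tau_{\rm DIR})=\sum_k(\alpha_k-\mathbb E[\alpha_1])+o_p(\sqrt n)$. This adds $\alpha_k-\mathbb E[\alpha_1]$ to the $k$-th i.i.d. summand. The added term is uncorrelated with the original summand, because $Z_k$ is centered and independent of $(U_k,f_k)$. ∎

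### A.4 Proof of Lemma 8

Assumption 4 implies that $G(U_1,U_2)$ and $\eta_1$ have moments of all orders. Choose $\epsilon>0$ with $n^{-1+\epsilon}\le\rho_n\le n^{-\epsilon}$ for large $n$, and fix an integer $m>1/\epsilon$.

For $i\ne j$, we have $|T_{ij}|=(\rho_nG(U_i,U_j)-1)_+\le(\rho_nG(U_i,U_j))^m$, while $T_{ii}=-S_{ii}$. Hence
$$\mathbb E\|T\|_F^2\le Cn^2\rho_n^{2m}+Cn\rho_n^2=o(d).$$

Next, expand $\operatorname{tr}\Xi^{2m}$ as a sum over closed walks of length $2m$. Given $U$, the entries of $\Xi$ above the diagonal are independent and centered. Only walks that use each of their edges at least twice therefore contribute to the expectation. Such a walk has $e\le m$ distinct edges and at most $e+1$ vertices, so there are at most $Cn^{e+1}$ of them for each $e$.

For $l\ge2$, we have $\mathbb E[|\Xi_{ij}|^l\mid U]\le\rho_nG(U_i,U_j)$. By Hölder's inequality, each such walk contributes at most $\rho_n^e\,\mathbb E[G^e]$. Thus
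$$\mathbb E\|\Xi\|^{2m}\le\mathbb E[\operatorname{tr}\Xi^{2m}]\le Cnd^m=o(d^{2m}),$$
and $\|\Delta\|\le\|\Xi\|+\|T\|_F=o_p(d)$.

Finally, let each of $x$ and $y$ be either $\eta$ or a column of $\Psi$. Conditional independence of the edges gives
$$\mathbb E\|\Xi x\|^2\le nd\,\mathbb E[G(U_1,U_2)x_2^2],\qquad\mathbb E[(x^\top\Xi y)^2]\le nd\,\mathbb E[G(U_1,U_2)(x_1y_2+x_2y_1)^2].$$
Both bounds are $O(nd)$. As $\|x\|$ and $\|y\|$ are $O_p(\sqrt n)$, we also have $\|Tx\|=o_p(\sqrt{nd})$ and $x^\top Ty=o_p(n\sqrt d)$. ∎

### A.5 Proof of Lemma 9

Let $\Gamma=\rho_n\Lambda\Psi^\top\Psi$, so that $S\Psi=\Psi\Gamma$. The law of large numbers gives $\Gamma/d\to\Lambda$ in probability, so $\|\Gamma^{-1}\|=O_p(1/d)$. The nonzero eigenvalues of $S$ are those of $\Gamma$. By Weyl's inequality and Lemma 8,
$$\|S\|,\ \|E\|,\ \|K\|=O_p(d),\qquad|\hat\lambda_r|^{-1}=O_p(1/d),\qquad\|L\|=|\hat\lambda_{r+1}|\le\|\Delta\|=o_p(d).$$
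Since $b=\Psi\mu+\eta$ and $L=\Delta+S-K$, we have
$$Lb-\Delta\eta=L\Psi\mu+S\eta-K\eta.$$
We bound the three terms in turn.

**The term $L\Psi\mu$.** Because $LK=0$, we have $LS=L(E-\Delta)=L(L-\Delta)$. Multiplying on the right by $\Psi\Gamma^{-1}$ gives
$$L\Psi=L\,(L\Psi-\Delta\Psi)\,\Gamma^{-1}.$$
Thus $\|L\Psi\|\le\delta\,(\|L\Psi\|+\|\Delta\Psi\|)$, where $\delta=\|L\|\,\|\Gamma^{-1}\|=o_p(1)$. On the event $\delta\le1/2$, this yields $\|L\Psi\|\le2\delta\|\Delta\Psi\|=o_p(\sqrt{nd})$.

**The term $S\eta$.** Each entry of $\Psi^\top\eta$ is a sum of i.i.d. centered variables with finite variance. Hence
$$\|S\eta\|\le C\rho_n\|\Psi\|\,\|\Psi^\top\eta\|=O_p(d).$$

**The term $K\eta$.** Expanding $\eta$ in the eigenvectors of $E$ shows that $|\hat\lambda_r|\,\|K\eta\|\le\|E^2\eta\|$. Since $E^2=ES+S\Delta+\Delta^2$, Lemma 8 gives
$$\|E^2\eta\|\le\|E\|\,\|S\eta\|+C\rho_n\|\Psi\|\,\|\Psi^\top\Delta\eta\|+\|\Delta\|\,\|\Delta\eta\|=O_p(d^2)+o_p(d\sqrt{nd}).$$
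Hence $\|K\eta\|=O_p(d)+o_p(\sqrt{nd})$. As $d=o(\sqrt{nd})$, this proves (7). ∎

### A.6 Proof of Proposition 10

Proposition 3 and Lemma 9 give
$$Z^\top Ls=v\operatorname{tr}(EJ)-v\operatorname{tr}(KJ)+o_p(\sqrt{nd}).$$
By (4), the absolute values of the entries of $J$ are bounded by the entries of $2BI+BE/N_*$. Therefore $\|J\|\le2B+B\|E\|/N_*=O_p(1)$, and
$$|\operatorname{tr}(KJ)|\le r\|K\|\,\|J\|=O_p(d).$$

Again by (4), $\operatorname{tr}(EJ)=\sum_i\sum_{j\ne i}D_jY_i$, whose mean given $\mathcal G$ is $n\bar\tau_{\rm IND}$. We bound its variance using second differences. We have $D_jD_jY_i=0$, and Assumption 2 gives, for distinct $i,j,k$,
$$|D_iD_jY_i|\le\frac{2BE_{ij}}{N_i},\qquad|D_kD_jY_i|\le\frac{BE_{ij}E_{ik}}{N_i^2}.$$
Summing these bounds gives $|D_k\operatorname{tr}(EJ)|\le2B+BN_k/N_*$. By Efron–Stein and (1), $\operatorname{Var}_W[\operatorname{tr}(EJ)]=O_p(n)$. Thus $\operatorname{tr}(EJ)=n\bar\tau_{\rm IND}+O_p(\sqrt n)$, and the claim follows. ∎

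### A.7 Proof of Proposition 11

Let $\zeta_i=\alpha_iZ_i$, so that $Y-s=b+\zeta$ and $\xi=\eta+\zeta$. By (6),
$$L(Y-s)-\Xi\,\xi=(Lb-\Delta\eta)+(S-K)\zeta+T\xi.$$
We multiply each term by $Z^\top$.

The first vector is $\mathcal G$-measurable, so it contributes $o_p(\sqrt{nd})$ by (7).

Each of $S$ and $K$ is a sum of at most $r$ matrices $\lambda uu^\top$, where $\lambda=O_p(d)$ and $u$ is a $\mathcal G$-measurable unit vector. For such $u$, Cauchy–Schwarz gives $\mathbb E_W|(u^\top Z)(u^\top\zeta)|\le2Bv$. The second term therefore contributes $O_p(d)$.

Finally, $\mathbb E_W\|TZ\|^2=v\|T\|_F^2=o_p(d)$ and $\|\xi\|=O_p(\sqrt n)$. Hence $|Z^\top T\xi|\le\|TZ\|\,\|\xi\|=o_p(\sqrt{nd})$. ∎

### A.8 Proof of Proposition 12

Let $V_i=(U_i,f_i,W_i)$ and $h_{ij}=Z_i\xi_j+Z_j\xi_i$. Then
$$\frac{Z^\top\Xi\,\xi}{\sqrt{nd}}=\sum_{i<j}\frac{(E_{ij}-p_{ij})\,h_{ij}}{\sqrt{nd}}.$$
Given $V_1,\dots,V_n$, the summands are independent and centered. Each is bounded in absolute value by $2\|\xi\|/\sqrt{nd}=o_p(1)$. Their total conditional variance is
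$$\frac1{n^2}\sum_{i<j}\frac{p_{ij}(1-p_{ij})}{\rho_n}\,h_{ij}^2.$$
The ratio $p_{ij}(1-p_{ij})/\rho_n$ is bounded by $G(U_i,U_j)$ and converges to it, and $G(U_1,U_2)h_{12}^2$ is integrable. By dominated convergence, replacing the ratio by its limit changes the conditional variance by $o(1)$ in $L^1$. The law of large numbers for U-statistics then shows that this variance converges in probability to
$$\tfrac12\mathbb E[G(U_1,U_2)h_{12}^2]=\mathbb E[G(U_1,U_2)\,\xi_1^2Z_2^2]+\mathbb E[G(U_1,U_2)\,\xi_1Z_1\,\xi_2Z_2].$$
We have $\mathbb E_W[\xi_i^2]=\eta_i^2+v\alpha_i^2$ and $\mathbb E_W[\xi_iZ_i]=v\alpha_i$. The limit therefore equals
$$v\,\mathbb E[g(U_1)\eta_1^2]+v^2\,\mathbb E[G(U_1,U_2)(\alpha_1^2+\alpha_1\alpha_2)]=v^2\sigma_{\rm IND}^2.$$

Every subsequence has a further subsequence along which the bound on the summands and the conditional variance both converge almost surely. Along it, Lindeberg's theorem shows that the conditional characteristic function converges almost surely to that of $\mathcal N(0,v^2\sigma_{\rm IND}^2)$. Taking expectations completes the proof. ∎
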